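# Local time penalization of recurrent diffusions at deterministic times: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salminen and Vallois proved that a recurrent reflected diffusion weighted by $h(L_t)$ converges as $t\to\infty$, provided the Lévy measure of the inverse local time is subexponential and $h$ is non-increasing with compact support. We remove the assumption on the Lévy measure and the monotonicity of $h$. We determine exactly when the limit exists, identify it in all cases, and construct a smooth null recurrent diffusion for which it does not exist. We also show that the Brownian penalization theorem holds for all bounded integrable weights if and only if the speed measure is reverse doubling at infinity.

## 1. Setting and results

Let $X$ be a recurrent regular diffusion on $I=[0,\infty)$ or $I=[0,r]$. Its speed measure $m$ has no atoms, and finite endpoints are instantaneously reflecting. We use natural scale; for a general scale function $S$, replace $X$ by $S(X)$. The process is realized on $C(\mathbb R_+,I)$, with the locally uniform topology, canonical filtration $(\mathcal F_u)$ and laws $P_x$.

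Let $H_y$ be the hitting time of $y$, and let $L$ be the local time at $0$ with respect to $m$. Put
$$T_a=\inf\{s:L_s>a\},\qquad \tau_a=T_a-H_0 .$$
Then $\tau$ is a driftless subordinator independent of $H_0$. Let $\nu$ be its Lévy measure and $N(t)=\nu((t,\infty))$.

A *weight* is a Borel function $h:[0,\infty)\to[0,\infty)$ with $0<\int h<\infty$. We study, as $t\to\infty$,
$$Q_t^{x,h}=\frac{h(L_t)}{E_x h(L_t)}\,P_x .$$
The classical conclusion is
$$Q_t^{x,h}(\Lambda)\longrightarrow \frac{E_x\big[1_\Lambda\big(X_uh(L_u)+\int_{L_u}^\infty h\big)\big]}{xh(0)+\int_0^\infty h}\qquad(u\ge0,\ \Lambda\in\mathcal F_u).\tag{AY}$$

### Previous results

- Roynette, Vallois and Yor proved (AY) for Brownian motion [RVY1] and for Bessel processes of dimension in $(0,2)$ [RVY2].
- Salminen and Vallois [SV] proved (AY) when $\infty$ is natural, $\tilde\nu=\nu|_{(1,\infty)}/N(1)$ is subexponential, and $h$ is non-increasing with compact support. They deduced it from $P_x(L_t\le\ell)\sim(x+\ell)N(t)$.
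- Najnudel and Nikeghbali [NN] and Profeta [P2] treated more general decreasing functionals, including non-increasing weights with unbounded support. They assume, respectively, a speed density asymptotic to a power, and regular variation of $N$ with index in $(-1,0)$. Profeta also obtained a time-integrated version when $N$ is long-tailed.
- Profeta [P1] treated exponential weights for a class of positive recurrent diffusions.
- Profeta, Yano and Yano [PYY] removed the conditions on $\nu$ by replacing $t$ with random clocks. For deterministic times they quote the condition of [SV].

It is known that $P_0(L_t\le \ell)\sim\ell N(t)$ is equivalent to subexponentiality [EGV]. This does not decide when the normalized laws $Q_t^{x,h}$ converge, and I know of no earlier necessary and sufficient condition for that.

### New results

Define
$$\kappa=-\lim_{t\to\infty}\frac{\log N(t)}t\in[0,\infty),\qquad b=\int(e^{\kappa s}-1)\,\nu(ds)\in[0,\infty],\qquad \varphi(x)=E_xe^{\kappa H_0}.$$
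Let $\psi_\gamma$ solve $\psi_\gamma(x)=x-\gamma\int_0^x dy\int_0^y\psi_\gamma\,dm$, and put $\psi=\psi_\kappa$. Let $P_x^\uparrow$ be the $\psi$-transform of $X$ killed at $0$, that is, $X$ conditioned to avoid $0$; see (2.4). The relevant condition is convolution equivalence:
$$b<\infty\quad\text{and}\quad \frac{\tilde\nu*\tilde\nu((t,\infty))}{\tilde\nu((t,\infty))}\longrightarrow 2\int e^{\kappa s}\tilde\nu(ds).\tag{CE}$$

**Theorem 1.** *Let $x\in I$ and let $h$ be any weight with compact support.*

**(A)** *If $b=\infty$, then $Q_t^{x,h}\to P_x^\uparrow$ weakly. For $x>0$ the convergence is in total variation on every $\mathcal F_u$. For $x=0$ the limit is singular with respect to $P_0$ on every $\mathcal F_u$, $u>0$.*

**(B)** *Suppose (CE) holds. Then the $P_x$-law of $L_t$ has a density $q^x_t$ on $(0,\infty)$ such that*
$$\frac{q_t^x(\ell)}{N(t)}\longrightarrow\rho_x(\ell):=\big[b\psi(x)+(1+b\ell)\varphi(x)\big]e^{b\ell}\tag{1.1}$$
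*uniformly for bounded $\ell$. Put $k(a)=e^{ba}h(a)+b\int_a^\infty e^{b\ell}h(\ell)\,d\ell$ and*
$$M_u=e^{\kappa u-bL_u}\Big[\psi(X_u)k(L_u)+\varphi(X_u)\int_{L_u}^\infty k\Big].\tag{1.2}$$
*Then $M$ is a martingale, and $E_x[h(L_t)\mid\mathcal F_u]/N(t)\to M_u$ almost surely and in $L^1$. Hence $Q_t^{x,h}\to (M_u/M_0)P_x$ in total variation on $\mathcal F_u$.*

**(C)** *If $b<\infty$ and (CE) fails, then $Q_t^{x,h}$ does not converge weakly. The conclusions of (B) nevertheless hold along a sequence $t_j\to\infty$ that does not depend on $x$ or $h$.*

If $\kappa=0$, as for every null recurrent diffusion, then $b=0$, $\psi(x)=x$, $\varphi=1$ and $k=h$. In that case (CE) is subexponentiality. So the hypothesis of [SV] is then *necessary* for the existence of any weak limit, even for a single pair $(x,h)$.

Case (A) contains all diffusions with discrete spectrum. Examples are the reflected Ornstein–Uhlenbeck process, all diffusions on $[0,r]$, and all those with an entrance boundary at $\infty$. Reflected Brownian motion with drift $-c<0$ has $\nu(dt)=(2\pi t^3)^{-1/2}e^{-c^2t/2}dt$ and falls in case (B), with $\kappa=c^2/2$ and $b=c$. Case (C) also occurs.

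**Theorem 2.** *There is a null recurrent diffusion on $[0,\infty)$, with $\infty$ natural and a smooth positive speed density, that falls in case (C). For $h=1_{[0,1]}$, both $P_0^\uparrow$ and the law in (AY) are limit points of $Q_t^{0,h}$.*

The last theorem decides when compact support can be dropped in (AY). Write $m(x)=m([0,x])$.

**Theorem 3.** *Let $I=[0,\infty)$. The following are equivalent.*

1. *(AY) holds for all $x$ and all bounded weights.*
2. *(AY) holds for $x=0$ and all non-increasing weights.*
3. *There is $c>1$ such that $m(cx)\ge2m(x)$ for all large $x$.*

*In that case $E_xh(L_t)\sim(xh(0)+\int h)N(t)$, and (AY) holds in total variation on each $\mathcal F_u$. If the inequality in 3 holds for all $x>0$, these conclusions hold for unbounded weights too.*

The main tools are a uniform ratio limit theorem for the density of $L_t$ (Proposition 6) and an approximation of $Q_t^{x,h}$ by explicit mixtures (Proposition 7). Both hold for every $X$.

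## 2. Preliminaries

Throughout, $C$ denotes constants independent of $t$. We write $\|Q-Q'\|_u$ for the supremum of $|Q[F]-Q'[F]|$ over $\mathcal F_u$-measurable $F$ with $|F|\le1$.

We use the following standard facts; see [KK], [KS], [SVY], [SV, §3] and [RY, Ch. XII].

**(F1)** There is an infinite measure $\sigma$ on $(0,\infty)$, with $\int(1+\gamma)^{-1}\sigma(d\gamma)<\infty$, whose support is the spectrum of minus the generator killed at $0$. The tail $N$, the density $n$ of $\nu$, and the $P_x$-density $f_x$ of $H_0$ ($x>0$) are the absolutely convergent integrals
$$N(t)=\int e^{-\gamma t}\sigma(d\gamma),\quad n(t)=\int\gamma e^{-\gamma t}\sigma(d\gamma),\quad f_x(t)=\int\gamma e^{-\gamma t}\psi_\gamma(x)\sigma(d\gamma).$$
Also $\int_0^\infty N=m(I)$.

**(F2)** The excursions from $0$ form a Poisson point process with Itô measure $\mathbf n$ and lifetime $\zeta$. Under $\mathbf n$ the path is strong Markov with the transitions of $X$ killed at $0$, and $\mathbf n(H_x<\zeta)=1/x$.

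By (F1), $\kappa=\inf\operatorname{supp}\sigma$, and $N(t)$ and $n(t)$ are both $e^{-\kappa t+o(t)}$. The range $\gamma>\kappa+\varepsilon$ contributes $O(e^{-(\kappa+\varepsilon)t})$ to each integral, and $\gamma\mapsto\psi_\gamma(x)$ is continuous. Hence
$$\frac{n(t)}{N(t)}\to\kappa,\qquad \frac{f_x(t)}{n(t)}\to\psi(x),\qquad\frac{P_x(H_0>t)}{N(t)}\to\psi(x).\tag{2.1}$$
The last limit shows that $\psi$ is non-decreasing. Since $\psi(x)\sim x$ at $0$, we have $\psi(x)>0$ for $x>0$. The strong Markov property at $H_x$ under $\mathbf n$ gives
$$P_x(H_0>t)\le xN(t).\tag{2.2}$$
Moreover $Ee^{\kappa\tau_a}=e^{ba}$ for $a>0$. By (2.1), for $x>0$, $\varphi(x)$ is finite if and only if $b$ is.

### The ratio property

A family of locally integrable functions $f_i\geq 0$ on $\mathbb R_+$ has the *ratio property* if, for all $A,\eta>0$, there is $t_0$ such that
$$f_i(t)<\infty,\qquad |f_i(t-s)-e^{\kappa s}f_i(t)|\le\eta f_i(t)\qquad(\text{all } i,\ t\ge t_0,\ 0\le s\le A).$$
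The argument for (2.1) shows that each of $N$, $n$ and $f_x$ has it. Iterating, we get for large $t$ and all $i$
$$f_i(t-s)\le Ce^{(\kappa+1)s}f_i(t)\qquad(0\le s\le t/2).\tag{2.3}$$

The next lemma is a uniform version of a classical fact about long-tailed functions.

**Lemma 4.** *The ratio property is preserved by sums, non-negative mixtures and convolutions.*

*Proof.* Only convolution needs an argument. Multiplying by $e^{\kappa t}$, we may assume $\kappa=0$. Uniformly in the two families and in $s\le A$,
$$\begin{aligned}f*g(t-s)&=\int_0^{t/2}f(t-s-y)g(y)\,dy+\int_0^{t/2-s}g(t-s-y)f(y)\,dy\\&=(1+o(1))\Big[f*g(t)-\int_{t/2-s}^{t/2}g(t-y)f(y)\,dy\Big].\end{aligned}$$
For fixed $B>A$, the last integrand is constant on $[t/2-B,t/2]$ up to a factor $1+o(1)$. So the last integral is at most $(A/B+o(1))f*g(t)$. Let $B\to\infty$. ∎

### The conditioned process

Since $X_{\cdot\wedge H_0}$ is a supermartingale, $E_x[X_u;u<H_0]\le x$. Applying this at $H_\varepsilon$ under $\mathbf n$ and letting $\varepsilon\to0$ gives $\mathbf n[X_u;u<\zeta]\le1$.

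The Markov property gives $N(t+u)=\mathbf n[P_{X_u}(H_0>t);u<\zeta]$, and there is an analogous identity for $P_x(H_0>t+u)$. Divide both by $N(t)$ and use (2.1), (2.2) and dominated convergence. This shows that
$$P_x^\uparrow|_{\mathcal F_u}=e^{\kappa u}\frac{\psi(X_u)}{\psi(x)}1_{\{u<H_0\}}P_x\quad(x>0),\qquad P_0^\uparrow|_{\mathcal F_u}=e^{\kappa u}\psi(X_u)1_{\{u<\zeta\}}\mathbf n\tag{2.4}$$
are consistent probability measures. They define the laws $P_x^\uparrow$, under which $X_u>0$ for all $u>0$.

For almost every $s>u$, the law $\mathbf n(\cdot\mid\zeta=s)$ has density $1_{\{u<\zeta\}}f_{X_u}(s-u)/n(s)$ with respect to $\mathbf n$ on $\mathcal F_u$. Similarly, $P_x(\cdot\mid H_0=s)$ has density $1_{\{u<H_0\}}f_{X_u}(s-u)/f_x(s)$. Fix $x$. By (2.1) and Scheffé's lemma there are numbers $\varepsilon_u(R)\to0$ as $R\to\infty$ such that, for almost every $s>R>u$,
$$\|\mathbf n(\cdot\mid\zeta=s)-P_0^\uparrow\|_u\le\varepsilon_u(R),\qquad \|P_x(\cdot\mid H_0=s)-P_x^\uparrow\|_u\le\varepsilon_u(R)\ \ \text{if }x>0.\tag{2.5}$$

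### A family of mixtures

Fix $x$ and suppose $b<\infty$. For $a\ge0$ define $Q^a$ as follows: run $X$ up to $T_a$ under the probability proportional to $e^{\kappa T_a}P_x$, and continue with an independent $P_0^\uparrow$-path. If $x>0$, add an isolated parameter $*$ and put $Q^*=P_x^\uparrow$. If $x=0$, the parameter $*$ is omitted. For a probability $\pi$ on the parameters, put $Q^\pi=\int Q^a\pi(da)$. For $\kappa=0$ these are the path decompositions of [RVY1], [NRY] and [SV].

We compute $L_t$ pathwise, as the limit as $\varepsilon\to0$ of the number of excursions longer than $\varepsilon$ completed by time $t$, divided by $N(\varepsilon)$. Then $L_\infty=a$ under $Q^a$, and the independent increments of $\tau$ give
$$Q^\pi(T_a\le v)=\pi((a,\infty))\,\frac{E_x[e^{\kappa T_a};T_a\le v]}{\varphi(x)e^{ba}}.\tag{2.6}$$

**Lemma 5.** *(a) The map $\pi\mapsto Q^\pi$ is injective and weakly continuous.*

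*(b) Let $k$ be any weight and define $M$ by (1.2). Put $\pi(\{*\})=\psi(x)k(0)/M_0$ and $\pi(da)=\varphi(x)k(a)\,da/M_0$. Then $Q^\pi=(M_u/M_0)P_x$ on $\mathcal F_u$. In particular, $M$ is a martingale.*

*Proof.* (a) Under $Q^\pi$, $\pi$ is the law of the functional equal to $*$ if $H_0=\infty$ and to $L_\infty$ otherwise. This gives injectivity. At each fixed point, $a\mapsto T_a$ is almost surely continuous. So $a\mapsto Q^a$ is weakly continuous by dominated convergence.

(b) Let $F$ be bounded and $\mathcal F_u$-measurable. Let $\Phi_a$ be its mean when $X|_{[0,T_a]}$ is continued by $P^\uparrow_0$. Then
$$M_0Q^\pi[F]=E_x[Fe^{\kappa u}\psi(X_u)k(0);u<H_0]+\int_0^\infty k(a)e^{-ba}E_x[e^{\kappa T_a}\Phi_a]\,da .$$
On $\{T_a>u\}$ we have $\Phi_a=F$ and $E_x[e^{\kappa T_a}\mid\mathcal F_u]=e^{\kappa u}\varphi(X_u)e^{b(a-L_u)}$. This yields the $\varphi$-term of (1.2).

On $\{T_a<u\}$, with $\circ$ denoting concatenation, (2.4) gives
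$$e^{\kappa T_a}\Phi_a=e^{\kappa u}\int_{\{\zeta>u-T_a\}}F(X|_{[0,T_a]}\circ \omega)\,\psi(\omega_{u-T_a})\,\mathbf n(d\omega).$$
By the compensation formula, this part contributes $E_x[Fe^{\kappa u-bL_u}\psi(X_u)k(L_u);H_0<u]$. The three terms add up to $E_x[FM_u]$. ∎

## 3. A uniform ratio limit theorem

Let $\mu_\ell$ be the law of $\tau_\ell$. The compensation formula gives
$$P_x(L_t\in d\ell)=P_x(H_0>t)\,\delta_0(d\ell)+q^x_t(\ell)\,d\ell,\qquad q_t^x(\ell):=E_x[N(t-T_\ell);T_\ell<t].$$
Write $q_t=q_t^0$. For $\ell\le K$,
$$q_t^x(\ell)\ge N(t)P_x(T_K<t)=e^{-\kappa t+o(t)}.\tag{3.1}$$

**Proposition 6.** *For all $x$ and $K<\infty$, the family $\{t\mapsto q_t^x(\ell)\}_{0\le\ell\le K}$ has the ratio property.*

*Proof.* For $x>0$ we have $q^x_\cdot(\ell)=f_x*q_\cdot(\ell)$, so by Lemma 4 we may take $x=0$. All estimates below are uniform in $\ell\le K$.

Let $\sigma_1$ be the restriction of $\sigma$ to $[\kappa,\kappa+1]$, which is finite and non-zero, and let $\sigma_2=\sigma-\sigma_1$. Correspondingly $N=N_1+N_2$, $n=n_1+n_2$ and $\mu_\ell=\mu^1_\ell*\mu_\ell^2$. Expanding the compound Poisson law $\mu_\ell^1$ gives
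$$e^{\ell N_1(0)}q_\cdot(\ell)=W*\mu_\ell^2+\ell\, V*w+w,\tag{3.2}$$
where
$$W=\sum_{j\ge0}\frac{\ell^j}{j!}N_1*n_1^{*j},\qquad V=\sum_{j\ge0}\frac{\ell^j}{(j+1)!}n_1^{*(j+1)},\qquad w=N_2*\mu_\ell^2 .$$

*Step 1: $W$ and $V$ have the ratio property.* The convolution of $e^{-\gamma_0t},\dots,e^{-\gamma_jt}$ equals $\frac{t^j}{j!}E\exp(-t\sum_i\gamma_iD_i)$, where $(D_i)$ is uniform on the simplex. Hence $e^{\kappa t}W(t)$ and $e^{\kappa t}V(t)$ both have the form
$$B(t)=\sum_{j\ge0}\frac{t^j}{j!^2}\int_{[0,1]}e^{-\theta t}\alpha_j(d\theta),$$
with positive measures $\alpha_j$ of mass at most $c^{j+1}$, where $c$ does not depend on $\ell\le K$. The term $j=0$ is $e^{\kappa t}N_1(t)$ or $e^{\kappa t}n_1(t)$. Since $\sum_j y^j/j!^2\le e^{2\sqrt y}$, we get
$$e^{-o(t)}\le B(t)\le ce^{2\sqrt{ct}}.$$
Differentiation multiplies the integrand by $j/t-\theta$. For $t\ge1$ and $\varepsilon>0$ we have $|j/t-\theta|\le2\varepsilon+e^{2j-\varepsilon t}+1_{\{\theta>\varepsilon\}}$. Therefore
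$$|B'(t)|\le2\varepsilon B(t)+2c\exp(-\varepsilon t+2e\sqrt{ct}\,).$$
Thus $B'/B\to0$ uniformly, which proves the claim.

*Step 2: the second component decays faster.* Put $\beta=\kappa+\frac12$. Since $\int_0^\infty e^{\beta s}N_2(s)\,ds<\infty$, the measures $\mu_\ell^2$ and $w(s)\,ds$ have uniformly bounded exponential moments of order $\beta$. We claim that also
$$w(t)\le Ce^{-\beta t}\quad\text{for large }t.\tag{3.3}$$

Realize $Y\sim\mu_\ell^2$ as the sum of a Poisson process of jumps, and let $Y^*$ be the largest jump. Singling out the largest jump by the Mecke formula shows that $Y$ has, on $(0,\infty)$, the density
$$p(t)=\ell\,E[n_2(t-Y);\,Y^*<t-Y].$$
Put $t_1=1+2K\int_0^1y\,n(y)\,dy$. For $\delta\le1$, the exponential Markov inequality with parameter $1/\delta$, applied to the sum of the jumps of size at most $\delta$, gives
$$P(Y\ge t-1,\ Y^*\le\delta)\le e^{-(t-t_1)/\delta}.$$
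Fix $j_0\ge0$ with $2^{j_0}\ge\beta$. For $s>2^{-j_0}$ we have $n_2(s)\le Ce^{-\beta s}$. For $s\le1$ we have $n_2(s)\le Cs^{-2}$, because $n_2$ is a decreasing Lévy density. Splitting the range of $t-Y$ dyadically, we obtain for $t\ge t_1+1$
$$p(t)\le Ce^{-\beta t}Ee^{\beta Y}+C\sum_{j\ge j_0}4^je^{-2^j(t-t_1)}\le Ce^{-\beta t}.$$
Now (3.3) follows from $w(t)=E[N_2(t-Y);Y\le t-1]+\int_0^1N_2(s)p(t-s)\,ds$.

*Step 3.* By Step 2 and the upper bound on $B$, formula (3.2) gives, uniformly in $s\in[0,A]$,
$$e^{\ell N_1(0)}q_{t-s}(\ell)=\int_{[0,t/2]}W(t-s-y)\,\mu_\ell^2(dy)+\ell\int_0^{t/2}V(t-s-y)w(y)\,dy+O(e^{-(\kappa+1/5)t}).$$
Step 1 applies inside both integrals, and the error is negligible by (3.1). ∎

We record two consequences. We have $q_t^x(\ell+a)=E[q^x_{t-\tau_a}(\ell);\tau_a<t]$. Restrict this to $\tau_a\le A$, apply Proposition 6 and let $A\to\infty$. This gives, for every $K$,
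$$q_t^x(\ell+a)\ge(1-o(1))\,q_t^x(\ell)\quad\text{uniformly in }\ell,a\in[0,K].\tag{3.4}$$
Integrating over $a\in[0,1]$ shows that
$$\sup_{\ell\le K}q_t^x(\ell)\le2\quad\text{for large }t.\tag{3.5}$$

## 4. The structure of the weighted laws

Fix $x$ and a compactly supported weight $h$. Let $K$ be the right endpoint of its essential support; we may assume $h=0$ on $(K,\infty)$. Put
$$Q_t=Q_t^{x,h},\qquad Z_t=E_xh(L_t),\qquad U_t(a)=E_0h(a+L_t),\qquad z_t(a)=U_t(a)/Z_t .$$
By (3.1) and (3.5), $e^{-\kappa t+o(t)}\le Z_t<\infty$ for large $t$. By Proposition 6, the family $\{U_\cdot(a)\}_{a\ge0}$ has the ratio property. The strong Markov property therefore gives, for fixed $v$ and uniformly in $a\le K$,
$$Q_t(T_a\le v)=\frac{E_x[U_{t-T_a}(a);T_a\le v]}{Z_t}=(1+o(1))\,z_t(a)\,E_x[e^{\kappa T_a};T_a\le v].\tag{4.1}$$

Fix $R$ with $P_x(H_0\le R)>0$, and call an excursion *long* if $\zeta>R$. Set $\xi=*$ if $H_0>R$. Otherwise let $\xi$ be the local time of the first long excursion.

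Let $\Omega_a=\{\xi\ne*,\ \xi>a\}$. On $\Omega_a$ with $a\le K$ we have $T_a\le R+Y_R$, where $Y_R$ is the sum of the jumps of $\tau$ on $[0,K]$ of size at most $R$. The variable $Y_R$ has all exponential moments.

Define $Q^{a,R}$ like $Q^a$, but using the probability proportional to $e^{\kappa T_a}1_{\Omega_a}P_x$, and put $Q^{*,R}=P_x^\uparrow$. This makes sense even when $b=\infty$. Let $\pi_t^R$ be the $Q_t$-law of $\xi\wedge K$, with the convention $*\wedge K=*$.

**Proposition 7.** *We have $Q_t(\xi\ne*,\,T_{\xi-}>t/2)\to0$. Moreover, for $u<R$,*
$$\limsup_{t\to\infty}\Big\|Q_t-\int Q^{a,R}\,\pi_t^R(da)\Big\|_u\le\varepsilon_u(R).$$

*Proof.* Let $D$ be the first zero of $X$ after $t/2$, with $t$ large. The event $\{\xi\ne*,\,T_{\xi-}>t/2\}$ is determined at time $D$, and on it $D\le t/2+R$. By (3.5), on this event $U_{t-D}(L_D)\le C1_{\{L_D\le K\}}$. If moreover $L_D\le K$, then $t/2\le R+Y_R$. So the $Q_t$-probability of the event is at most $CP(R+Y_R\ge t/2)/Z_t$, which tends to $0$.

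Let $F$ be $\mathcal F_u$-measurable with $|F|\le1$, and set $U_s(a)=h(a)$ for $s\le0$. For $x>0$,
$$E_x[Fh(L_t);\xi=*]=\int_R^\infty f_x(s)\,E_x[F\mid H_0=s]\,U_{t-s}(0)\,ds .$$
By the compensation formula, the contribution of $\{\xi\neq *,\,T_{\xi-}\le t/2\}$ to $E_x[Fh(L_t)]$ is
$$\int_0^K da\;E_x\Big[\int_R^\infty n(s)\,\mathbf n\big[F(X|_{[0,T_a]}\circ\cdot\,)\mid\zeta=s\big]\,U_{t-T_a-s}(a)\,ds\,;\ \Omega_a,\ T_a\le t/2\Big].$$
In these two expressions, replace the conditional laws by $P_x^\uparrow$ and $P_0^\uparrow$. By (2.5), the total error is at most $\varepsilon_u(R)Z_t$.

The first expression becomes $Z_t\,\pi_t^R(\{*\})P_x^\uparrow[F]$. With $\Phi_a$ as in Lemma 5, the second becomes
$$\int_0^KE_x[\Phi_a\,G_{t-T_a}(a);\ \Omega_a,\ T_a\le t/2]\,da,\qquad G_t(a):=h(a)N(t)+\int_R^tn(s)U_{t-s}(a)\,ds .\tag{4.2}$$
By Lemma 4, the family $\{G_\cdot(a)\}_a$ has the ratio property. By (2.3) and the exponential moments of $Y_R$,
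$$E_x\Big[\big|G_{t-T_a}(a)1_{\{T_a\le t/2\}}-e^{\kappa T_a}G_t(a)\big|;\ \Omega_a\Big]=o(1)\,G_t(a)$$
uniformly in $a\le K$. Also $E_x[e^{\kappa T_a};\Omega_a]\ge P_x(\Omega_K)>0$. Hence the integrand in (4.2) equals $Q^{a,R}[F]+o(1)$ times its value for $F=1$, uniformly in $a$ and $F$. That value is $Z_t$ times the density of $Q_t(\xi\in da,\,T_{\xi-}\le t/2)$. Together with the first assertion, this completes the proof. ∎

**Corollary 8.** *If $b<\infty$, there are probabilities $\pi_t$ on $\{*\}\cup[0,K]$ such that $\|Q_t-Q^{\pi_t}\|_u\to0$ for every $u$. Uniformly in $a\in[0,K]$,*
$$\pi_t((a,K])=\varphi(x)e^{ba}z_t(a)+o(1).\tag{4.3}$$

*Proof.* For $a\le K$ we have $E_x[e^{\kappa T_a};\Omega_a^c]\le E_x[e^{\kappa T_K};\Omega_K^c]$, which tends to $0$ as $R\to\infty$. So $Q^{a,R}\to Q^a$ in total variation, uniformly in $a\le K$. Take $\pi_t=\pi_t^{R(t)}$ with $R(t)\to\infty$ slowly enough. For (4.3), compare (2.6) with (4.1), choosing $v$ with $P_x(T_K\le v)>0$. ∎

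**Proof of Theorem 1(A).** Let $b=\infty$. If $a>0$ or $x>0$, then $E_xe^{\kappa T_a}=\infty$. The left side of (4.1) is at most $1$ for every $v$, so $z_t(a)\to0$.

Suppose $x>0$. Then (4.1) with $a=0$ gives $Q_t(H_0\le R)\to0$. By Proposition 7, $\limsup\|Q_t-P_x^\uparrow\|_u\le\varepsilon_u(R)$. Let $R\to\infty$.

Suppose $x=0$. For $0<a\le K$, the first assertion of Proposition 7 and (2.3) give
$$Q_t(\xi>a)\le Cz_t(a)\,E_0[e^{(\kappa+1)T_a};\Omega_a]+o(1)\longrightarrow0 .$$
So $\pi_t^R\to\delta_0$. As $a\to0$, we have $T_a\to0$ almost surely and $e^{\kappa T_a}1_{\Omega_a}\to1$ in $L^1$, so $Q^{a,R}\to P_0^\uparrow$ weakly. For continuous $\mathcal F_u$-measurable $F$ with $|F|\le1$, it follows that $\limsup|Q_t[F]-P_0^\uparrow[F]|\le\varepsilon_u(R)$. Let $R\to\infty$.

The singularity holds because $X$ has zeros in $(0,u]$ almost surely under $P_0$, and none under $P_0^\uparrow$. ∎

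## 5. Tail estimates when $b<\infty$

Write $\bar\alpha(t)=\alpha((t,\infty))$ for a measure $\alpha$. The function $\bar\mu_\ell(t)=P_0(L_t\le\ell)$ has the ratio property by Proposition 6. Put
$$r_t(\ell)=e^{-b\ell}\,\bar\mu_\ell(t)/N(t).$$
Call a sequence $t_j\to\infty$ *good* if $r_{t_j}(\ell)\to\ell$ for all $\ell>0$.

The next lemma is essentially known from the theory of infinitely divisible tails [EGV], [W], [DFK]. Proposition 6 permits a short proof, which we include. The weighting argument in (a) follows the method of [FK] and [DFK].

**Lemma 9.** *Let $b<\infty$.*

*(a) A good sequence exists.*

*(b) If (CE) holds, every sequence tending to $\infty$ is good.*

*(c) If $\bar\mu_{2y}(t)\sim2e^{by}\bar\mu_y(t)$ for one $y>0$, then (CE) holds.*

*(d) Along a good sequence, $P_x(L_t\le\ell)/N(t)\to(\psi(x)+\ell\varphi(x))e^{b\ell}$ for all $x$ and all $\ell\ge0$.*

*Proof.* For $A\ge1$ put
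$$J_A(\alpha,\alpha';t)=(\alpha\otimes\alpha')\{s>A,\ s'>A,\ s+s'>t\}=\int_{(A,\infty)}\bar\alpha'(A\vee(t-s))\,\alpha(ds).$$
For probability measures on $\mathbb R_+$ and $t>2A$,
$$\overline{\alpha*\alpha'}(t)=\int_{[0,A]}\bar\alpha(t-s)\,\alpha'(ds)+\int_{[0,A]}\bar\alpha'(t-s)\,\alpha(ds)+J_A(\alpha,\alpha';t).\tag{5.1}$$
Call the pair $(\alpha,\alpha')$ *negligible* if $\lim_{A\to\infty}\limsup_tJ_A/N(t)=0$. Negligibility is preserved when either measure is replaced by one whose tail on $[1,\infty)$ is at most a constant times its own. By (5.1), (CE) says exactly that $(\nu,\nu)$ is negligible.

(a) Dropping $J_A$ in (5.1) and letting $A\to\infty$ gives
$$r_t(\ell+\ell')\ge(1-o(1))\big(r_t(\ell)+r_t(\ell')\big).\tag{5.2}$$
Since $\bar\mu_\ell\ge1-e^{-\ell N}$, we have $\liminf r_t(\ell)\ge\ell e^{-b\ell}$. Dividing $\ell$ into many equal parts and using (5.2) improves this to
$$\liminf_{t\to\infty} r_t(\ell)\ge\ell.\tag{5.3}$$

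For the opposite inequality, suppose $r_t(\ell)\ge c$ for $t\ge t_0$. Fix $\eta>0$. For every $\varepsilon>0$ we have $\int_1^\infty e^{(\kappa+\varepsilon)s}\nu(ds)=\infty$. So we can choose $B$ such that the function
$$g(s)=e^{\kappa s}\big(e^{\varepsilon(s\wedge B)}-1\big)$$
satisfies $\int g\,d\nu=\eta$. Since $s\mapsto s\wedge B$ is subadditive, the exponential formula for Poisson processes gives
$$Eg(\tau_\ell)\le e^{b\ell}(e^{\ell\eta}-1).$$
On the other hand, $g'\ge0$, and $g'=O(\varepsilon)$ on $[0,t_0]$. Hence
$$Eg(\tau_\ell)=\int_0^\infty\bar\mu_\ell\, g'\ge ce^{b\ell}\int_{t_0}^\infty Ng'=ce^{b\ell}(\eta-O(\varepsilon)).$$
Letting $\varepsilon\to0$ and then $\eta\to0$ gives $c\le\ell$. So equality holds in (5.3).

Thus for each integer $j$ there is a sequence along which $r_t(j)\to j$. By (5.2) and (5.3), $r_t(\ell)\to\ell$ along it for all $\ell\le j$. The convergence is uniform, because $\bar\mu_\ell$ is monotone in $\ell$. A diagonal choice gives a good sequence.

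(b) We first show that, for fixed $A$ and $y$ and without assuming (CE),
$$\bar\mu_{2y}(t)\le\big(2ye^{2by}+o(1)\big)N(t)+2J_A(\mu_y,\mu_y;t).\tag{5.4}$$
Let $Y$ be the sum of the jumps of $\tau$ on $[0,2y]$ of size at most $A$. It has all exponential moments. Split $\{\tau_{2y}>t\}$ according to the number of jumps larger than $A$.

- If there is none, the contribution is at most $P(Y>t)=o(N(t))$.
- If there is exactly one, it is at most $2yEN(A\vee(t-Y))\sim2yN(t)Ee^{\kappa Y}$, and $Ee^{\kappa Y}\le e^{2by}$. Dominated convergence applies because $n/N$ is bounded on $[A,\infty)$.
- If there are at least two, then, given the jump sizes, both halves of $[0,2y]$ contain one with probability at least $1/2$. The contribution is therefore at most $2J_A(\mu_y,\mu_y;t)$.

This proves (5.4).

Now assume (CE). Then $\overline{\tilde\nu*\tilde\nu}\le c\,\overline{\tilde\nu}$ on $\mathbb R$ for some $c$, and by induction $\overline{\tilde\nu^{*j}}\le c^{j-1}\overline{\tilde\nu}$. Summing with Poisson weights, and adding the jumps of size at most $1$ as above, gives $\bar\mu_y\le CN$ on $[1,\infty)$. So $(\mu_y,\mu_y)$ is negligible, and (5.3) and (5.4) give $r_t(2y)\to2y$.

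(c) The hypothesis and (5.1) give
$$\frac{J_A(\mu_y,\mu_y;t)}{\bar\mu_{2y}(t)}\longrightarrow1-e^{-by}E[e^{\kappa\tau_y};\tau_y\le A],\tag{5.5}$$
and the right side tends to $0$ as $A\to\infty$. Choose $A$ making it less than $1/4$. Then (5.4) yields $\bar\mu_{2y}=O(N)$, so $(\mu_y,\mu_y)$ is negligible by (5.5). Since $N\le C\bar\mu_y$ on $[1,\infty)$, the pair $(\nu,\nu)$ is negligible.

(d) The case $\ell=0$ is (2.1), and the case $x=0$ is the definition. Otherwise, (5.5) holds along a good sequence with $y=\ell$, so $(\mu_\ell,\mu_\ell)$ is negligible along it. By (2.2), so is the pair formed by the law of $H_0$ and $\mu_\ell$. Apply (5.1) and (2.1) to $P_x(L_t\le\ell)=P_x(H_0+\tau_\ell>t)$. ∎

## 6. Proofs of Theorem 1(B), 1(C) and Theorem 2

**Convergence along good sequences.** Let $b<\infty$, and let $t\to\infty$ along a good sequence. The convergence in Lemma 9(d) is locally uniform in $\ell$ by monotonicity, and the derivative of the limit is $\rho_x$. By (3.4), for $\delta>0$,
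$$(1-o(1))\frac{P_x(\ell-\delta<L_t\le\ell)}{\delta}\le q_t^x(\ell)\le(1+o(1))\frac{P_x(\ell<L_t\le\ell+\delta)}{\delta},$$
uniformly for bounded $\ell$, where the lower bound requires $\ell\ge\delta$.

For $\ell<\delta$ we use instead $q_t^x(\ell)\ge(1-o(1))q_t^x(0)$. Here $q_t^0(0)=N(t)$. For $x>0$, apply Fatou's lemma and (2.1) to the two halves of the convolution $q_t^x(0)=f_x*N(t)$. This gives
$$\liminf\frac{q_t^x(0)}{N(t)}\ge\varphi(x)+\psi(x)\int_0^\infty\kappa e^{\kappa s}N(s)\,ds=\varphi(x)+b\psi(x)=\rho_x(0).$$
Letting $\delta\to0$ proves (1.1) along the sequence.

Consequently, for all $y\in I$ and $a\ge0$,
$$\frac{E_yh(a+L_t)}{N(t)}\to\psi(y)h(a)+\int_0^\infty h(a+\ell)\rho_y(\ell)\,d\ell=e^{-ba}\Big[\psi(y)k(a)+\varphi(y)\int_a^\infty k\Big].$$
The last equality uses $\int_a^\infty k=\int_a^\infty(1+b(\ell-a))e^{b\ell}h(\ell)\,d\ell$.

If $(t_j)$ is good, so is $(t_j-u)$, by the ratio property. The Markov property now gives $E_x[h(L_t)\mid\mathcal F_u]/N(t)\to M_u$ almost surely. The expectations tend to $M_0$, which equals $E_xM_u$ by Lemma 5. Scheffé's lemma gives convergence in $L^1$. With Lemma 9(a) and (b), this proves (B) and the last sentence of (C).

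**Necessity of (CE).** Let $b<\infty$, and suppose $Q_t$ converges weakly for one pair $(x,h)$. Then $Q^{\pi_t}$ converges by Corollary 8. The probabilities on $\{*\}\cup[0,K]$ form a compact set, so Lemma 5(a) shows that $\pi_t$ converges. By (4.3), $z_t(a)$ converges boundedly for almost every $a\in[0,K]$. Evaluating the limit along a good sequence, we find that as $t\to\infty$ without restriction,
$$\int h(a+\ell)\,\omega_t(d\ell)\to\int h(a+\ell)\,\omega(d\ell)\quad\text{for a.e. }a\in[0,K],$$
where $\omega_t(d\ell)=M_0\,q_t(\ell)\,d\ell/Z_t$ and $\omega(d\ell)=\rho_0(\ell)\,d\ell$.

Let $\bar H(a)=\int_a^\infty h$. It is continuous, positive on $[0,K)$ and zero on $[K,\infty)$. Integrating over $(a,K)$ gives
$$\int\bar H(a+\ell)\,\omega_t(d\ell)\to\int\bar H(a+\ell)\,\omega(d\ell)\qquad(0\le a<K).$$
Taking $a=0$ shows that the measures $\omega_t$ are eventually bounded on compact subsets of $[0,K)$. Let $\omega'$ be a vague limit point on $[0,K)$. Put $g(s)=\bar H(K-s)$ and $\Delta(s)=(\omega'-\omega)([0,s])$. Taking $a=K-s>0$ gives $\int_{[0,s]}g(s-\ell)\,(\omega'-\omega)(d\ell)=0$. Integrating in $s$ gives $g*\Delta=0$ on $(0,K)$.

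Titchmarsh's theorem [T] states that if $g,\Delta\in L^1(0,K')$ and $g*\Delta=0$ almost everywhere on $(0,K')$, then $g$ and $\Delta$ vanish almost everywhere on initial intervals of total length at least $K'$. Here $g>0$ on $(0,K)$, and $K'<K$ is arbitrary. So $\omega'=\omega$ on $[0,K)$.

Hence $\omega_t([0,y])\to ye^{by}$ for all $y<K$. For $0<y<K/2$ this gives $\bar\mu_{2y}(t)\sim2e^{by}\bar\mu_y(t)$, and Lemma 9(c) yields (CE). The proof of Theorem 1 is complete. ∎

**Proof of Theorem 2.** We construct speed measures $m_j$ with smooth positive densities equal to $e^{-x}$ for large $x$, starting from $m_1(dx)=e^{-x}dx$ and $y_0=0$.

Given $m_j$, the Green kernel $x\wedge y$ of the killed process is Hilbert–Schmidt on $L^2(m_j)$. So the spectrum is discrete, $\sigma$ has an atom at $\kappa>0$, and $b=\infty$. The proof of (A) shows that $z_t(a)\to0$ for $a>0$. With $h=1_{[0,1]}$, we can therefore choose $t_j>j$ such that
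$$P_0(L_{t_j}\le1-1/j)<j^{-1}P_0(L_{t_j}\le1).\tag{6.1}$$

Changing the speed measure beyond $y$ changes each of these probabilities by at most $P_0(H_y\le t_j)$, which tends to $0$ as $y\to\infty$. Choose $y_j>y_{j-1}+2$ such that (6.1) holds for every speed measure agreeing with $m_j$ on $[0,y_j]$. Let $m_{j+1}$ agree with $m_j$ on $[0,y_j]$ and have density $1$ on $[y_j+1,y_j+2]$.

The limit measure $m$ has a smooth positive density and infinite mass. So its diffusion is null recurrent, $\infty$ is natural, and $\kappa=b=0$. It satisfies (6.1) for every $j$, so $z_{t_j}(a)\to0$ for all $a>0$. By Corollary 8, $\pi_{t_j}\to\delta_0$ and $Q_{t_j}^{0,h}\to P_0^\uparrow$. Along a good sequence, $Q_t^{0,h}$ converges instead to the law in (AY). The two limits differ, so we are in case (C). ∎

## 7. Proof of Theorem 3

Let $\Psi(\lambda)=\int\frac{\lambda}{\lambda+\gamma}\sigma(d\gamma)$ be the Laplace exponent of $\tau$, and let
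$$\Theta(\lambda)=\Psi(\lambda)/\lambda=\int_0^\infty e^{-\lambda s}N(s)\,ds.$$

**Lemma 10.** *Condition 3 is equivalent to each of the following, required for all small $\lambda$:*

*(i) $\Theta(\lambda/c)\ge2\Theta(\lambda)$ for some $c>1$;*

*(ii) $\Psi(\lambda)\le C\sigma((0,\lambda))$;*

*(iii) $\Psi(\lambda)\le CN(1/\lambda)$.*

*If the inequality in 3 holds for all $x>0$, then (ii) holds for all $\lambda>0$.*

*Proof.* We recall the Kac–Krein estimate [KK]. The function $v(x)=E_xe^{-\lambda H_0}$ is positive, convex and decreasing, with $v(0)=1$ and $v'(x)=-\Psi(\lambda)+\lambda\int_0^xv\,dm$. Hence
$$\lambda m(x)\big(1-x\Psi(\lambda)\big)\le\Psi(\lambda)\le1/x+\lambda m(x).$$
If $x=x(\lambda)$ solves $\lambda x\,m(x)=1$, this gives
$$\tfrac12m(x)\le\Theta(\lambda)\le2m(x).$$
In both condition 3 and (i), iteration allows us to replace the factor $2$ by any larger constant.

*3 ⇒ (i).* Suppose $m(cx)\ge8m(x)$. Choose $x'\le cx$ with $m(x')=8m(x)$. Then $x'=x(\lambda')$ with $\lambda'\ge\lambda/(8c)$. So $\Theta(\lambda/(8c))\ge4m(x)\ge2\Theta(\lambda)$.

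*(i) ⇒ 3.* Suppose $\Theta(\lambda/c)\ge8\Theta(\lambda)$. Since $x(\lambda/c)\le c\,x(\lambda)$, we get $m(cx)\ge\frac12\Theta(\lambda/c)\ge2m(x)$.

*(i) ⇒ (ii).* For a suitable $c$,
$$4\Theta(\lambda)\le\Theta(\lambda/c)\le c\,\sigma((0,\lambda))/\lambda+2\Theta(\lambda).$$

*(ii) ⇒ (iii).* We have $\sigma((0,\lambda))\le eN(1/\lambda)$.

*(iii) ⇒ (i).* For some $\delta>0$,
$$-\lambda\Theta'(\lambda)\ge\lambda^{-1}N(1/\lambda)\int_0^1se^{-s}ds\ge\delta\,\Theta(\lambda).$$
Hence $\Theta(\lambda/c)\ge c^\delta\Theta(\lambda)$.

The same computations prove the last statement. ∎

**Condition 3 implies condition 1.** We always have $N(t)\le2\Psi(1/t)$ and $\Psi(2\lambda)\le2\Psi(\lambda)$. So Lemma 10 gives $\kappa=0$ and, for large $t$,
$$N(t/2)\le CN(t),\qquad\int_0^tN\le e\,\Theta(1/t)\le CtN(t),\qquad tN(t)\to\infty .\tag{7.1}$$
Since $J_A(\nu,\nu;t)\le2N(A)N(t/2)$, condition (CE) holds.

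Let (ii) hold for $\lambda\le\gamma_0$. Mark each jump $s$ of $\tau$ with a rate $\gamma$, so that the pairs $(s,\gamma)$ have intensity $\gamma e^{-\gamma s}ds\,\sigma(d\gamma)$. Let $\chi$ be the first local time at which a mark $\gamma\le\gamma_0$ appears. We claim that, with $C$ independent of $\ell>0$,
$$P(\tau_\ell\in ds,\ \chi\le\ell)\le C\,ds/s.\tag{7.2}$$

The marks up to local time $\ell$, in increasing order, can be written $\gamma_i=\Gamma(u_i)$, $i\ge1$. Here $\Gamma(u)=\inf\{\gamma:\sigma((0,\gamma])\ge u\}$, and $u_1<u_2<\cdots$ is a Poisson process of rate $\ell$. Then $\{\chi\le\ell\}=\{\gamma_1\le\gamma_0\}$ and $\tau_\ell=\sum_ie_i/\gamma_i$, with independent standard exponential variables $e_i$.

Given the marks and $Y=\sum_{i\ge2}e_i/\gamma_i$, the density of $\tau_\ell$ is
$$\gamma_1e^{-\gamma_1(s-Y)}1_{\{s>Y\}}\le(1+\gamma_1Y)/s .$$
On $\{\gamma_1\le\gamma_0\}$, (ii) gives
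$$E[\gamma_1Y\mid u_1]=\ell\int_{u_1}^\infty\frac{\gamma_1}{\Gamma(u)}\,du\le\ell\int\Big(1\wedge\frac{\gamma_1}\gamma\Big)\sigma(d\gamma)\le2\ell\,\Psi(\gamma_1)\le C\ell\,\sigma((0,\gamma_1))\le C\ell u_1 .$$
Since $E[\ell u_1]=1$, (7.2) follows.

Let $h\geq0$ be bounded and integrable, and let $g_t$ be the last zero before $t$. Split $E_0h(L_t)$ into three parts, using the compensation formula for the first two.

- The event $\{g_t\le t/2\}$ contributes at most $N(t/2)\int h$.
- The event $\{g_t>t/2,\ \chi<L_t\}$ contributes at most $Ct^{-1}\int_0^tN\cdot\int h$, by (7.2).
- On $\{g_t>t/2,\ \chi\ge L_t\}$ we have $\tau_{\chi-}>t/2$. Since $E\tau_{\chi-}=\sigma((0,\gamma_0])^{-1}\int_{(\gamma_0,\infty)}\gamma^{-1}\sigma(d\gamma)<\infty$, this event contributes $O(\|h\|_\infty/t)$.

By (7.1), $\limsup E_0h(L_t)/N(t)\le C\int h$, with $C$ independent of $h$. Apply this to $h1_{(K,\infty)}$, apply (1.1) to $h1_{[0,K]}$, and let $K\to\infty$. We obtain $E_0h(L_t)/N(t)\to\int h$.

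For $y>0$,
$$E_yh(L_t)=h(0)P_y(H_0>t)+\int_0^tf_y(s)\,E_0h(L_{t-s})\,ds .$$
By (7.1) and dominated convergence, the integral over $[0,t/2]$, divided by $N(t)$, tends to $\int h$. For $s\geq t/2$ we have $f_y(s)\le Cn(t/2)\le CN(t/4)/t$. Also $\int_0^tE_0h(L_s)\,ds\le\int h\cdot\int_0^tN=o(t)$. So the integral over $[t/2,t]$ is $o(N(t))$. Therefore
$$E_yh(L_t)/N(t)\to yh(0)+\int h.$$
Apply this to each $h(a+\cdot)$. The Markov property, Lemma 5(b) and Scheffé's lemma then give (AY) in total variation, as in Section 6.

If the inequality in 3 holds for all $x>0$, take $\gamma_0=\infty$. Then $\chi=0$ and the third event above is null. That event was the only place where boundedness of $h$ was used.

**Condition 1 implies condition 2**, since non-increasing weights are bounded.

**Condition 2 implies condition 3.** Take $h_0=1_{[0,1]}$. By (AY), the continuous process $X_uh_0(L_u)+(1-L_u)^+$ is a martingale. Moreover $Q_t^{0,h_0}$ converges weakly to a law that is absolutely continuous with respect to $P_0$ on each $\mathcal F_u$. By Theorem 1, (CE) holds.

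By optional stopping, $Q_t^{0,h_0}(T_{1/2}\le v)\to\frac12P_0(T_{1/2}\le v)$ for all $v$. Comparison with (4.1) forces $\kappa=0$. Hence $E_0h_0(L_t)\sim N(t)$.

Suppose condition 3 fails. By Lemma 10 there are $t_j\to\infty$ such that $\ell_j=2/\Psi(1/t_j)$ satisfies $\ell_j\ge1$, $\ell_j\to\infty$ and $\ell_jN(t_j)\le4^{-j}$. Since
$$P(\tau_{\ell_j}\le t_j)\le e^{1-\ell_j\Psi(1/t_j)}=e^{-1},$$
we have $P_0(L_{t_j}\le\ell_j)\ge\frac12$. The non-increasing weight
$$h=\sum_{j\geq1}2^{-j}\ell_j^{-1}1_{[0,\ell_j]}$$
therefore satisfies $E_0h(L_{t_j})\ge2^{j-1}N(t_j)$.

It follows that $E_0h_0(L_{t_j})/E_0h(L_{t_j})\to0$. So the total variation distance between $Q_{t_j}^{0,h}$ and $Q_{t_j}^{0,h+h_0}$ tends to $0$. But by (AY) and Lemma 5 these laws have different limits, because $h$ and $h+h_0$ are not proportional. This contradiction completes the proof. ∎
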